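\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}\ }

\title{Conification by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Haydys, extended to arbitrary signature by Alekseevsky,
Cort\'es and Mohaupt, a hyper-K\"ahler manifold $M$ with a rotating
Hamiltonian Killing vector field determines a conical hyper-K\"ahler
manifold $\hat M$ of dimension $\dim M+4$. We give a short proof of
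this theorem. An explicit linear map identifies each tangent space of
$\hat M$, with its three two-forms, with an orthogonal sum
$\bH\oplus T_mM$. The metric, the complex structures, the signature
and the cone structure are all read off from this identification. The
Killing field may have zeros or be light-like. The same method gives
the conification of K\"ahler manifolds.
\end{abstract}

\section*{Introduction}
The HK/QK correspondence produces a quaternionic K\"ahler manifold
$\bar M$ from a hyper-K\"ahler manifold $M$ with a Killing vector
field $Z$ that fixes $J_1$ and rotates $J_2$ into $J_3$. It is the
geometric link between the rigid c-map and the supergravity c-map
\cite{APP,ACDM}. The construction passes through a circle bundle $P$
over $M$ and a hyper-K\"ahler cone $\hat M$:
\[
M^{4n}\longleftarrow \bH^*\times P^{4n+1}\longrightarrow
\hat M^{4n+4}\longrightarrow \bar M^{4n}.
\]
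Its central step is the \emph{conification theorem}, which says that
three explicit two-forms on $\bH^*\times P$ induce a conical
hyper-K\"ahler structure on $\hat M$. This is due to Haydys
\cite{Haydys} for positive definite metrics and to Alekseevsky,
Cort\'es and Mohaupt \cite[Theorem 2]{ACM} in general.

The proof in \cite{ACM} has three parts. The forms are shown to
descend to $\hat M$ by a computation of Lie derivatives. Then the
quaternionic span of $Z$ is split off from $TM$, and nondegeneracy,
the quaternionic relations and the signature are obtained from
$8\times8$ matrices. Finally, the cone property is checked case by
case with the Koszul formula. Other approaches aim at $\bar M$ rather
than at $\hat M$. Hitchin \cite{H2} uses twistor theory. Macia and
Swann \cite{MS} use the twist construction, and Dyckmanns and Vaughan
\cite{DV} compute directly on $P$. The last two proofs also split off
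the span of $Z$, rely on Swann's criteria \cite{S} for a metric to be
quaternionic K\"ahler, and treat dimension four separately.

We replace all three parts of the proof by one identity. The three
forms are, up to sign, the imaginary components of the
quaternion-Hermitian form
\[
H=2f_1\,A\otimes\bar A+\langle B,B\rangle,\qquad
A=dq+f_1^{-1}qi\,\eta,\qquad B=q\,d\pi+dq\,\operatorname{grad}f.
\]
Here $q\in\bH^*$, $\eta$ is the connection on $\pi:P\to M$, $-f$ is the
Hamiltonian of $Z$ and $f_1=f-\frac12g(Z,Z)$. To verify this we expand
two squares and differentiate a one-form. The theorem follows because
$(A,B)$ maps onto $\bH\oplus TM$ and its kernel is the line which is
divided out in the definition of $\hat M$, see Theorem \ref{HKThm}.
No frame or decomposition of $TM$ is needed. For this reason the
hypothesis $g(Z,Z)\neq0$ of \cite{ACM} can be dropped.

The closest earlier argument is in \cite{Haydys}. Haydys writes the
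metric and the forms in quaternionic notation, essentially as in
\eqref{HEqu} below. To check that his metric is nonnegative he
completes squares, in components adapted to the span of $Z$. That step
amounts to the real part of our identity. What we add is that the
square can be completed for the whole Hermitian form, without
decomposing $TM$, and that this makes the other verifications
unnecessary. From \cite{ACM} we take the primitives of the two-forms
and the idea of recovering the complex structures from the forms and
then applying Hitchin's lemma. Cort\'es and Hasegawa \cite{CH} have a
conification theorem for hypercomplex manifolds, with no metric, which
already requires only $f_1\neq0$. Their proof computes the Nijenhuis
tensors and the Obata connection.

Section \ref{KSec} shows the method on the K\"ahler conification
\cite[Theorem 1]{ACM}. The proof of the main theorem in Section
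\ref{HKSec} uses from it only the notation and Lemma \ref{coneLem}.
In Section \ref{AppSec} we recover the known formula for the metric
of $\bar M$.

\section{Conification in the K\"ahler case}\label{KSec}
Throughout, $M$ is connected and $D$ denotes the Levi-Civita
connection. We write $gX=g(X,\cdot)$ and $\omega X=\omega(X,\cdot)$.
Pullbacks from $M$ and $P$ are not indicated.

\begin{Def}
A pseudo-Riemannian manifold with a vector field $\xi$ is called
{\sf conical} if $D\xi=\Id$ and $g(\xi,\xi)$ has no zeros.
\end{Def}

\begin{Lem}\label{coneLem}
If $\Lie_\xi g=2g$ and $g\xi$ is closed, then $D\xi=\Id$.
\end{Lem}
\begin{proof}
We have $2g(D_X\xi,Y)=(\Lie_\xi g)(X,Y)+d(g\xi)(X,Y)$.
\end{proof}

Consider a pseudo-K\"ahler manifold $(M,g,J)$ with K\"ahler form
$\omega=g(J\cdot,\cdot)$, a Killing vector field $Z$ and a function
$f$ with $df=-\omega Z$. Then $Z$ preserves $\omega$ and hence $J$. Put
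\[
G:=\operatorname{grad}f=-JZ,\qquad f_1:=f-\tfrac12g(Z,Z).
\]
We assume that $f_1$ has no zeros. Let $\pi:P\to M$ be a principal
circle bundle with a connection $\eta$ such that
\[
d\eta=\omega-\tfrac12d(gZ).
\]
Write $X_P$ for the fundamental vector field, $\eta(X_P)=1$, and
$\tilde Y$ for the horizontal lift of a vector field $Y$. We set
\[
Z_1:=\tilde Z+f_1X_P,\qquad g_P:=\frac{2}{f_1}\eta^2+g.
\]
On $\hat M:=P\times\bR$, with coordinate $t$ on $\bR$, let
\[
\xi:=\partial_t,\qquad
\hat g:=e^{2t}(g_P+2f\,dt^2+2\,df\,dt),\qquad
\hat\omega:=d\bigl(e^{2t}(\eta+\tfrac12gZ)\bigr).
\]

\begin{Th}\label{KThm}
The tensor $\hat g$ is a pseudo-K\"ahler metric with K\"ahler form
$\hat\omega$ and complex structure $\hat J=\hat g^{-1}\hat\omega$. It
satisfies $D\xi=\Id$ and is conical if $f$ has no zeros. If $g$ has
signature $(2k,2\ell)$, then $\hat g$ has signature $(2k+2,2\ell)$ for
$f_1>0$ and $(2k,2\ell+2)$ for $f_1<0$. The CR-distribution of
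$P=P\times\{0\}$ is $\ker\eta\subset TP$, and
$d\pi\,\hat J=J\,d\pi$ on it. Wherever $Z\ne0$, the kernel
$\operatorname{span}\{X_P,\xi\}$ of the differential of $\hat M\to M$
is not $\hat J$-invariant, so that this map is not holomorphic.
\end{Th}

\begin{proof}
The one-forms
\[
A:=dt+if_1^{-1}\eta,\qquad B:=d\pi+dt\otimes G
\]
define an isomorphism $(A,B):T_{(p,t)}\hat M\to\bC\oplus T_{\pi(p)}M$.
Since $gG=df$, $\omega G=gZ$ and $g(G,G)=2f-2f_1$, we have
\begin{align*}
e^{-2t}\hat g&=2f_1|A|^2+g(B,B),\\
e^{-2t}\hat\omega&=2\,dt\wedge\eta+dt\wedge gZ+\omega
=2f_1\Re A\wedge\Im A+\omega(B,B).
\end{align*}
Thus $\hat g$ is a metric of the stated signature and $\hat J$
corresponds to $i\oplus J$. The statements on the CR-distribution
follow from $TP=\ker\Re A$ and from $B=d\pi$ on $\ker A$. The vectors
$\xi$ and $Z_1$ are mapped to $(1,G)$ and $(i,JG)$, so $\hat J\xi=Z_1$.
This gives the last statement. Lemma \ref{coneLem} applies because
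$\Lie_\xi\hat g=2\hat g$ and $\hat g\xi=d(e^{2t}f)$. Moreover,
$\hat g(\xi,\xi)=2e^{2t}f$.

It remains to see that $T^{1,0}\hat M$ is involutive; compare
\cite[Section 3]{CH} for the following brackets. This bundle is
spanned by $\xi-\sqrt{-1}\,Z_1$ and the lifts $\tilde Y$ of vector
fields $Y$ of type $(1,0)$. As $DZ$ is skew-symmetric and commutes
with $J$, the forms $d(gZ)$ and $d\eta$ are of type $(1,1)$. Hence
$[\tilde Y,\tilde Y']$ is the horizontal lift of $[Y,Y']$. From
$\Lie_Z(gZ)=0$ we get $\iota_Zd\eta=-df_1$, that is,
$\Lie_{Z_1}\eta=0$. Hence $[Z_1,\tilde Y]$ is the horizontal lift of
$[Z,Y]$. Both $[Y,Y']$ and $[Z,Y]$ are of type $(1,0)$, and
$[\xi,\tilde Y]=0$.
\end{proof}

\section{Conification in the hyper-K\"ahler case}\label{HKSec}
We put $(i_1,i_2,i_3)=(i,j,k)$ and let $(\alpha,\beta,\gamma)$ stand
for a cyclic permutation of $(1,2,3)$. For $\bH$-valued one-forms,
$(a\otimes b)(U,U')=a(U)b(U')$ and
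$(a\wedge b)(U,U')=a(U)b(U')-a(U')b(U)$.

\begin{Def}
A {\sf hyper-Hermitian structure} on a real vector space consists of a
nondegenerate symmetric bilinear form $g$ and skew-symmetric complex
structures $J_1$, $J_2$, $J_3=J_1J_2$. Its {\sf fundamental forms} are
$\omega_\alpha=g(J_\alpha\cdot,\cdot)$ and its {\sf Hermitian form} is
\[
\langle\cdot,\cdot\rangle:=g-\omega,\qquad
\omega:=\textstyle\sum\omega_\alpha i_\alpha .
\]
\end{Def}

Such a space is a left $\bH$-module with $i_\alpha X=J_\alpha X$. The
Hermitian form is characterized by
$\Re(a\langle X,Y\rangle)=g(aX,Y)$ for all $a\in\bH$. It follows that
\begin{equation}\label{sesqEqu}
\langle Y,X\rangle=\overline{\langle X,Y\rangle},\qquad
\langle aX,bY\rangle=a\langle X,Y\rangle\bar b .
\end{equation}
For $\bH$ with its Euclidean metric the Hermitian form is $u\bar v$.
The fundamental forms determine the structure, since as maps to the
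dual space they satisfy
\begin{equation}\label{detEqu}
J_\beta=\omega_\alpha^{-1}\circ\omega_\gamma,\qquad
g=-\omega_1\circ J_1 .
\end{equation}
We recall Hitchin's lemma \cite[Lemma 6.8]{H1}, with the standard
argument, which works in every signature.

\begin{Lem}\label{HitchinLem}
A smooth field of hyper-Hermitian structures on the tangent spaces of
a manifold is pseudo-hyper-K\"ahler if its fundamental forms are closed.
\end{Lem}
\begin{proof}
The $(0,1)$-distribution of $J_\alpha$ is the kernel of the closed
form $\omega_\beta+\sqrt{-1}\,\omega_\gamma$ and is therefore
involutive. So $(g,J_\alpha)$ is pseudo-K\"ahler.
\end{proof}

Now let $(M,g,J_1,J_2,J_3)$ be a pseudo-hyper-K\"ahler manifold with a
Killing vector field $Z$ and a function $f$ such that
\[
df=-\omega_1Z,\qquad \Lie_ZJ_2=-2J_3,\qquad
f_1=f-\tfrac12g(Z,Z)\ \text{ has no zeros}.
\]
Let $G=-J_1Z$, $(P,\eta)$, $Z_1$ and $g_P$ be as in Section
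\ref{KSec}, for $(M,g,J_1)$. In particular,
$d\eta=\omega_1-\frac12d(gZ)$. On $P$ we have the one-form
\[
\theta^P:=(\eta+\tfrac12gZ)\,i+\tfrac12(\omega_3Z)\,j
-\tfrac12(\omega_2Z)\,k .
\]
On $\tilde M:=\bH^*\times P$, with $q$ the first projection and
$\rho=|q|$, we define
\[
\Theta:=f\Im(dq\,\bar q)+q\,\theta^P\bar q,\qquad
\tilde\omega=\textstyle\sum\tilde\omega_\alpha i_\alpha:=d\Theta .
\]
These are the forms $\tilde\omega_\alpha$ of \cite{ACM}, where
$\Theta$ is written as
$\rho^2\bigl(f\Im(dq\,q^{-1})+\mathrm{Ad}_q\theta^P\bigr)$. Let
$e_0=\rho\partial_\rho$ and $e_1^L$ be the vector fields on $\bH^*$
with $dq(e_0)=q$ and $dq(e_1^L)=qi$, and put
\[
V_1:=e_1^L-Z_1 .
\]
From now on $\hat M$ is the space of integral curves of $V_1$. As in
\cite{ACM}, it is assumed to be a Hausdorff manifold for which the
projection $\tilde\pi:\tilde M\to\hat M$ is a submersion.

\begin{Th}\label{HKThm}
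Under these assumptions $\hat M$ carries a unique
pseudo-hyper-K\"ahler structure $(\hat g,\hat J_1,\hat J_2,\hat J_3)$
whose K\"ahler forms satisfy
$\tilde\pi^*\hat\omega_\alpha=\tilde\omega_\alpha$. The forms
$\hat\omega_\alpha$ are exact. The field $e_0$ descends to a vector
field $\xi$ with
\[
D\xi=\Id,\qquad \tilde\pi^*\bigl(\hat g(\xi,\xi)\bigr)=2f\rho^2,
\]
so $\hat M$ is conical if $f$ has no zeros. If $g$ has signature
$(4k,4\ell)$, then $\hat g$ has signature $(4k+4,4\ell)$ for $f_1>0$
and $(4k,4\ell+4)$ for $f_1<0$.
\end{Th}

\begin{proof}
For $x=(q,p)\in\tilde M$ let $E_x:=\bH\oplus T_{\pi(p)}M$ be the
hyper-Hermitian space with metric $2f_1|\cdot|^2\oplus g$. Define
$\Phi_x=(A,B):T_x\tilde M\to E_x$ by
\[
A(U):=dq(U)+f_1^{-1}\eta(U)\,qi,\qquad
B(U):=q\,d\pi(U)+dq(U)\,G,
\]
and let
\[
H:=2f_1\,A\otimes\bar A+\langle B,B\rangle
\]
be the pullback of the Hermitian form of $E_x$.

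\claim{1} $\Phi_x$ is surjective with kernel $\bR V_1$.

On the hyperplane $\ker\eta\cong\bH\oplus T_{\pi(p)}M$ it is the
bijection $(u,X)\mapsto(u,qX+uG)$. Furthermore, $A(V_1)=qi-qi=0$ and
$B(V_1)=-qZ+qiG=0$, since $iG=Z$.

\claim{2} We have $\Im H=-\tilde\omega$ and
$\Re H(\cdot,e_0)=d(f\rho^2)$.

Put $\sigma:=2i\eta+\langle\cdot,G\rangle$. Since $gG=df$ and
$(iG,jG,kG)=(Z,J_3Z,-J_2Z)$, we have $\sigma=df+2\theta^P$. The
hypotheses on $Z$ give $d(\omega_2Z)=\Lie_Z\omega_2=-2\omega_3$ and
$d(\omega_3Z)=\Lie_Z\omega_3=2\omega_2$. Together with the formula for
$d\eta$ this yields
\begin{equation}\label{sigmaEqu}
\sigma+\bar\sigma=2\,df,\qquad d\sigma=2\omega .
\end{equation}
We expand the two squares, using \eqref{sesqEqu}:
\begin{align*}
2f_1A\otimes\bar A&=2f_1\,dq\otimes d\bar q+q\,(2i\eta)\otimes d\bar q
+dq\otimes\overline{(2i\eta)}\,\bar q+2f_1^{-1}\rho^2\eta^2,\\
\langle B,B\rangle&=g(Z,Z)\,dq\otimes d\bar q
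+q\,\langle\cdot,G\rangle\otimes d\bar q
+dq\otimes\overline{\langle\cdot,G\rangle}\,\bar q+q(g-\omega)\bar q .
\end{align*}
Their sum is
\begin{equation}\label{HEqu}
H=(2f\,dq+q\sigma)\otimes d\bar q+dq\otimes\bar\sigma\bar q
+q(g_P-\omega)\bar q .
\end{equation}
In particular,
\begin{equation}\label{lambdaEqu}
\lambda:=H(\cdot,e_0)=(2f\,dq+q\sigma)\,\bar q=d(f\rho^2)+2\Theta ,
\end{equation}
which gives the second assertion. We differentiate
\eqref{lambdaEqu} and use \eqref{sigmaEqu}:
\begin{align*}
2\tilde\omega=d\lambda
&=-(2f\,dq+q\sigma)\wedge d\bar q
+(2\,df\wedge dq+dq\wedge\sigma+2q\omega)\,\bar q\\
&=-(2f\,dq+q\sigma)\wedge d\bar q-dq\wedge\bar\sigma\bar q
+2q\omega\bar q .
\end{align*}
By \eqref{HEqu}, the value of the last line on $(U,U')$ is
$-H(U,U')+H(U',U)=-2\Im H(U,U')$. This proves Claim 2.

\medskip
By the two claims, the closed forms $\tilde\omega_\alpha$ are
annihilated by $V_1$, and so they are also $V_1$-invariant. The fibres
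of $\tilde\pi$ are connected, hence
$\tilde\omega_\alpha=\tilde\pi^*\hat\omega_\alpha$ for unique closed
forms $\hat\omega_\alpha$. The claims also say that $\Phi_x$ induces an
isomorphism
\[
T_{\tilde\pi(x)}\hat M=T_x\tilde M/\bR V_1\longrightarrow E_x
\]
under which the $\hat\omega_\alpha$ become the fundamental forms of
$E_x$. Therefore the $\hat\omega_\alpha$ are at each point the
fundamental forms of a hyper-Hermitian structure
$(\hat g,\hat J_\alpha)$. By \eqref{detEqu} this structure is unique,
so independent of the choice of $x$ in the fibre, and smooth. By Lemma
\ref{HitchinLem} it is pseudo-hyper-K\"ahler. Its signature is that of
$2f_1|\cdot|^2\oplus g$, and $\tilde\pi^*\hat g=\Re H$.

Finally, the flow $(q,p)\mapsto(e^tq,p)$ of $e_0$ preserves $V_1$ and
multiplies $H$ by $e^{2t}$. So $e_0$ descends to a field $\xi$ with
$\Lie_\xi\hat g=2\hat g$ and
$2\hat\omega_\alpha=\Lie_\xi\hat\omega_\alpha=d(\hat\omega_\alpha\xi)$.
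The latter equation shows exactness. By Claim 2,
$\tilde\pi^*(\hat g\xi)=d(f\rho^2)$. Evaluation on $e_0$ gives the
formula for $\hat g(\xi,\xi)$, and Lemma \ref{coneLem} gives $D\xi=\Id$.
\end{proof}

\noindent
{\bf Remark:} As in \cite{Haydys}, $M$ is locally a hyper-K\"ahler
quotient of $\hat M$. Indeed, $X_P$ preserves $V_1$ and $\Theta$, so it
induces a tri-holomorphic Killing field on $\hat M$. The function
$\mu=\Theta(X_P)=qi\bar q$ descends to $\hat M$ and satisfies the moment
map equation $d\mu=-\tilde\omega X_P$. The map
$p\mapsto\tilde\pi(1,p)$ is a local diffeomorphism from $P$ to
$\mu^{-1}(i)\subset\hat M$, and it pulls $\hat\omega_\alpha$ back to
$d\theta^P_\alpha=\pi^*\omega_\alpha$.

\section{Application to the HK/QK correspondence}\label{AppSec}
Suppose that $f$ has no zeros. Then the distribution
$\mathcal V=\bH\xi$ on $\hat M$ is definite, with the sign of $f$. Let
$\hat g^\perp$ be the component of $\hat g$ along $\mathcal V^\perp$.
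The quaternionic pseudo-K\"ahler manifold $\bar M$ of the HK/QK
correspondence is the local leaf space of $\mathcal V$, with the metric
$\bar g$ induced by $\hat g^\perp/|\hat g(\xi,\xi)|$, see \cite{S} and
\cite[Sections 1--2]{ACDM}. From \eqref{HEqu} we recover the formula of
\cite[Theorem 2]{ACDM} and the signature found in
\cite[Corollary 1]{ACM}.

\begin{Cor}
The pullback of $\bar g$ to $\tilde M$ is
\[
\frac{1}{2|f|}\Bigl(g_P-\frac{1}{2f}|\sigma|^2\Bigr),\qquad
\sigma=df+2\theta^P .
\]
The signature of $\bar g$ is $(4k,4\ell)$ for $ff_1>0$,
$(4k-4,4\ell+4)$ for $f_1<0<f$, and $(4k+4,4\ell-4)$ for $f<0<f_1$.
\end{Cor}

\begin{proof}
The orthogonal projection of $d\tilde\pi(U)$ to $\mathcal V$ is
$(2f\rho^2)^{-1}\lambda(U)\,\xi$. By \eqref{HEqu} and
\eqref{lambdaEqu},
\[
\tilde\pi^*\hat g^\perp=\Re H-\frac{1}{2f}\,|2f\,dq+q\sigma|^2
=\rho^2\Bigl(g_P-\frac1{2f}|\sigma|^2\Bigr),
\]
and we divide by $2|f|\rho^2$. In passing from $g$ to $\bar g$, four
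directions with the sign of $f_1$ are added and four with the sign of
$f$ are removed.
\end{proof}

\end{document}
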